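\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
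\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\KG}{KGdim}

\title[Modules over finitely generated $\GL$-algebras]{Equivariant modules over arbitrary finitely generated $\GL$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Krull--Gabriel filtration of the category of modules over any finitely generated $\GL$-algebra over $\C$, with no restriction on the degrees of the generators and no noetherian hypothesis. At every equivariant prime, reduced or not, the generic category is locally of finite length, and its simple objects are indexed by a partition and a simple object of a super-Tannakian category. This classifies the indecomposable injective modules. We compute the Krull--Gabriel dimension of every polynomial $\GL$-algebra with generators of positive degree; for $\Sym(\Sym^d(\C^\infty))$ it is the ordinal $\omega^{d-1}$. We also treat parabolic-equivariant algebras, and reduce the noetherianity problem to finite generation of primes.
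\end{abstract}

\maketitle

\section{Introduction}

A $\GL$-algebra, or twisted commutative algebra, is a commutative algebra in the category of polynomial representations of the infinite general linear group. There is a standard plan for understanding its modules: filter the module category by the equivariant primes, describe each graded piece through a stabilizer group, and read off invariants such as the Krull--Gabriel dimension. Sam--Snowden carried this out for $\Sym(\C^\infty\otimes\C^d)$ \cite{SS1,SS2}, and Yu did so for $\Sym(\C^\infty)$ with the action of a parabolic subgroup \cite{Yu}.

These algebras are generated in degree one, and two obstacles appear in higher degree. First, finitely generated $\GL$-algebras are not known to be noetherian in general. Second, equivariant primes need not be reduced. For instance, the orbit of $x_{11}^2$ generates an equivariant prime of $\Sym(\Sym^2(\C^\infty))$ whose ordinary radical is maximal \cite{Sn1}. In this paper we carry out the plan for every finitely generated $\GL$-algebra.

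\subsection{Main results}

Let $A$ be a finitely generated $\GL$-algebra over $\C$, and let $\fp$ be an equivariant prime. The \emph{generic category} $\Mod^\gen_\fp$ is the Serre quotient of the category of $A/\fp$-modules by the torsion modules. Let $\cT_\fp$ be its subcategory of objects of finite rank (see \S\ref{sec:gen}). Our first theorem says that $\cT_\fp$ plays the role of the representation category of a stabilizer, and that the rest of the generic category is built from it by Schur functors.

\begin{theorem}\label{thm:A}
For every $A$ and $\fp$, the following hold.
\begin{enumerate}
\item The category $\Mod^\gen_\fp$ is locally of finite length.
\item The category $\cT_\fp$ is super-Tannakian.
\item If $E\in\cT_\fp$ is simple and $\lambda$ is a partition, then $E\otimes\bS_\lambda$ has a simple socle $L(E,\lambda)$. Every simple object of $\Mod^\gen_\fp$ arises from exactly one such pair.
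\item The Grothendieck ring of $\Mod^\gen_\fp$ is $\mathrm{K}(\cT_\fp)\otimes\Lambda$, where $\Lambda$ is the ring of symmetric functions.
\end{enumerate}
\end{theorem}

The generic categories assemble to give all of $\Mod_A$. Define the \emph{rank} $\rk\fp$ to be the least ordinal exceeding $\rk\fq$ for all primes $\fq\supsetneq\fp$.

\begin{theorem}\label{thm:B}
For each ordinal $\alpha$, step $\alpha$ of the Krull--Gabriel filtration of $\Mod_A$ consists of the modules supported on primes of rank at most $\alpha$. A finitely generated module in this step has finite length modulo the earlier steps. The indecomposable injective $A$-modules are in bijection with the triples $(\fp,E,\lambda)$.
\end{theorem}

Thus $\Mod_A$ has a Krull--Gabriel dimension $\KG(A)$, equal to the largest rank of a prime. For polynomial algebras it is given by a closed formula.

\begin{theorem}\label{thm:C}
Let $P=P_1\oplus\cdots\oplus P_d$, where $P_j$ is a polynomial representation of degree $j$ and finite length $\ell_j$. Then
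\[\KG(\Sym(P))=\omega^{d-1}\cdot\ell_d+\cdots+\omega^2\cdot\ell_3+\omega\cdot\ell_2+\binom{\ell_1+1}{2}.\]
If $A$ is finitely generated in degrees at most $d$, with $d\geq1$, then $\KG(A)<\omega^d$.
\end{theorem}

We also obtain the following results.
\begin{itemize}
\item Every equivariant domain, reduced or not, becomes a polynomial superalgebra over a finite-dimensional base after a shift and a localization (Theorem~\ref{thm:shift}).
\item All finitely generated $\GL$-algebras are noetherian if and only if all of their equivariant primes are finitely generated (Theorem~\ref{thm:cohen}).
\item The Krull--Gabriel filtration has the same description for every finitely generated algebra that is equivariant for the parabolic subgroups of \cite{Yu} (Theorem~\ref{thm:parabolic}).
\end{itemize}
We do not settle the noetherianity problem itself. We also do not extend the finiteness theorems of \cite{SS2,Yu} on local cohomology and Hilbert series.

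\subsection{Relation to other work}

\subsubsection{Equivariant spectra}
Draisma proved that $\GL$-varieties are topologically noetherian \cite{Dr}. Snowden extended this to all equivariant primes by evaluating on super vector spaces \cite{Sn1}, and we use his results throughout. For integral domains, the shift theorem is due to Bik--Draisma--Eggermont--Snowden \cite{BDES} for algebras and to Snowden \cite{Sn2} for modules. We pass to nonreduced primes by the classical method for differentially simple rings.

\subsubsection{Generic categories}
The generic categories of $\Sym(\Sym^2)$ and its relatives at the zero ideal were described in \cite{NSS}. The closest result to Theorem~\ref{thm:A} is in \cite{Sn2}, which proves finite length when $A/\fp$ is an integral domain and classifies the simple objects when it is a polynomial algebra. Our proof of finite length adapts the idea, used in those papers, of embedding modules into free ones. Difference functors like the one in \S\ref{sec:gen} are standard for $\mathbf{FI}$-modules. Nonreduced primes in other settings are studied in \cite{NSY} for the infinite symmetric group and in \cite{Ga} in positive characteristic. The case $d=1$ of the formula in Theorem~\ref{thm:C} is due to Sam--Snowden \cite{SS2}, and we use it as the base of an induction.

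\subsection{Outline}
We collect background in \S\ref{sec:prelim} and prove the shift theorem in \S\ref{sec:shift}. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in \S\ref{sec:gen}, \S\ref{sec:mod} and \S\ref{sec:dim}. Parabolic subgroups are treated in \S\ref{sec:par}.

\subsection{Notation and conventions}
We work over $\C$. Ideals, primes and modules of a $\GL$-algebra are equivariant and polynomial unless stated otherwise.
\begin{align*}
V\textbf{ : }&\text{the standard representation, or the argument of a functor}\\
\bS_\lambda,\ M_\lambda\textbf{ : }&\text{the Schur functor and the Specht module of a partition $\lambda$}\\
\bV_m,\ \bV\textbf{ : }&\text{the super vector space $\C^m\otimes\C^{1|1}$, and the union of these}\\
\fg\textbf{ : }&\text{the Lie superalgebra $\textstyle\bigcup_m\mathfrak{gl}(\bV_m)$}\\
\Sh_UF\textbf{ : }&\text{the shifted functor $V\mapsto F(U\oplus V)$}\\
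DF\textbf{ : }&\text{the part of $F(V\oplus\C)$ of weight one in $\C$}
\end{align*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial functors}
We regard a polynomial representation $F$ as a direct sum of Schur functors and evaluate it on super vector spaces. The subfunctors of $F$ correspond bijectively to the $\mathbf{Z}/2$-graded $\fg$-submodules of $F(\bV)$; this follows from \cite{BR}. Shifting by a super vector space produces \emph{super functors}, whose multiplicity spaces are super vector spaces. Both kinds of functors form semisimple categories, graded by degree.

Let $C$ be a commutative algebra in either category, with degree zero part $C_0$ and positive part $C_+$. A module is \emph{free} if it has the form $C\otimes W$, and free modules are projective. An algebra, ideal or module is \emph{finitely generated} if it is generated by a functor of finite length.

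\begin{lemma}\label{lem:nak}
Let $M$ be a $C$-module generated by a functor $W$ of finite length, and let $k$ be the residue field of an ordinary prime $x$ of $C_0$. There are a subfunctor $W'\subset W$ and an even element $h\in C_0\setminus x$ such that $k\otimes W'\to k\otimes_CM$ is an isomorphism and $W'$ generates $M[1/h]$.
\end{lemma}

\begin{proof}
The quotient $M/C_+M$ involves finitely many Schur functors, and their multiplicity spaces are finitely generated $C_0$-modules. Apply Nakayama's lemma to these, and then induct on degree.
\end{proof}

\subsection{The equivariant spectrum}
Let $A$ be a finitely generated $\GL$-algebra. A proper ideal $\fp$ is \emph{prime} if $IJ\subset\fp$ implies $I\subset\fp$ or $J\subset\fp$. We call $A$ a \emph{$\GL$-domain} if $0$ is prime. The radical $\rad I$ is the sum of the ideals having a power in $I$, and it equals the intersection of the primes containing $I$. Any finitely generated ideal inside $\rad I$ has a power in $I$.

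\begin{theorem}[Snowden \cite{Sn1}]\label{thm:snowden}
Let $I$ and $J$ be ideals of $A$.
\begin{enumerate}
\item We have $\rad I\subset\rad J$ if and only if $\sqrt{I(\bV)}\subset\sqrt{J(\bV)}$.
\item The ideal $\rad I$ is prime if and only if $\sqrt{I(\bV)}$ is an ordinary prime.
\item The space of primes of $A$, with the Zariski topology, is noetherian.
\end{enumerate}
\end{theorem}

By (3), the rank of a prime is well defined. For a prime $\fp$, put $\tilde\fp=\sqrt{\fp(\bV)}$. By (1), $\fp$ is the largest ideal whose evaluation lies in $\tilde\fp$.

\subsection{Supports}
For an $A$-module $M$, let $M_\fp$ be the localization of $M(\bV)$ at the even elements outside $\tilde\fp$. It carries an action of $\fg$, and $M\mapsto M_\fp$ is exact and commutes with colimits. Put $\supp M=\{\fp:M_\fp\neq0\}$.

\begin{lemma}\label{lem:supp}
Let $M$ be finitely generated.
\begin{enumerate}
\item The set $\supp M$ consists of the primes containing $\ann M$.
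\item If $M_\fp\neq0$, then $(M/\fp M)_\fp\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\ann M\not\subset\fp$, then clearly $M_\fp=0$. Conversely, suppose that $M_\fp=0$, and let $M$ be generated by $W$, of finite length and degree at most $n$. Some even $h\notin\tilde\fp$ kills $W(\C^n)$. By the Leibniz rule, $h^{r+1}$ kills $\xi_1\cdots\xi_rw$ for all $\xi_i\in\fg$ and $w\in W(\C^n)$. Such elements with $r\leq2n$ span $W(\bV)$: start from a multilinear vector, move its indices to unused ones, and then move them to the desired ones. So $h^{2n+1}$ lies in the annihilator of $M(\bV)$. This annihilator is $\fg$-stable, and hence equals $(\ann M)(\bV)$.

(2) Otherwise (1) gives an ideal $\fb\not\subset\fp$ with $\fb M\subset\fp M$. For $m\gg0$ we have $\fb(\bV_m)\not\subset\tilde\fp$. Nakayama's lemma then shows that the finitely generated $A(\bV_m)$-module $M(\bV_m)$ vanishes at $\tilde\fp\cap A(\bV_m)$. Hence $M_\fp=0$.
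\end{proof}

\section{The shift theorem}\label{sec:shift}

\subsection{The generic point}
Let $A$ be a finitely generated $\GL$-domain. Write $K$ and $M_K$ for the localizations of $A$ and $M$ at the zero prime. The superalgebra $K$ is local, and its maximal ideal $\fn$ consists of nilpotent elements. Put $\kappa=K/\fn$ and $\Phi(M)=M_K/\fn M_K$.

\begin{lemma}\label{lem:simple}
The map $A(\bV)\to K$ is injective. Homogeneous elements of $M_K$ whose images in $\Phi(M)$ are independent over $\kappa$ are independent over $K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:snowden}, the nilradical of $A(\bV)$ contains no nonzero graded $\fg$-stable ideal. This proves the first statement, and it shows that $\fn$ contains no such ideal either.

Suppose that $\sum a_im_i=0$, where the $a_i\in K$ are homogeneous and not all zero. Then some $\xi_1\cdots\xi_sa_i$, with $\xi_j\in\fg$ homogeneous, lies outside $\fn$. Choose $s$ minimal, and apply $\xi_1\cdots\xi_s$ to the relation. By minimality, the only terms surviving in $\Phi(M)$ are those in which all $s$ derivations act on the coefficients. This gives a nontrivial relation among the images of the $m_i$.
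\end{proof}

\subsection{Charts}
A \emph{chart} is a pair $(U,h)$, where $U=\bV_u$ and $h\in A(U)$ is even and not nilpotent. Put $M^{U,h}=\Sh_U(M)[1/h]$. Evaluating this functor on the complement of $U$ in $\bV$ gives $M(\bV)[1/h]$. A chart is \emph{refined} by enlarging $U$ and replacing $h$ with a multiple. Any two charts have a common refinement.

\begin{theorem}\label{thm:shift}
Let $A$ be a $\GL$-domain generated by a functor $P$ of finite length.
\begin{enumerate}
\item If $M$ is finitely generated, then for some chart $M^{U,h}\cong A^{U,h}\otimes W$, with $W$ of finite length.
\item For some chart, $A^{U,h}=A(U)[1/h]\otimes\Sym(Q)$, where $Q$ is a subfunctor of the positive part of $\Sh_UP$.
\end{enumerate}
Both conclusions persist under refinement.
\end{theorem}

We first recall the integral case of (1) from \cite{Sn2}, with its proof.

\begin{lemma}\label{lem:even}
Let $R$ be a $\GL$-algebra that is an integral domain, and let $N$ be a finitely generated $R$-module. Then $\Sh_{\C^u}(N)[1/h]$ is free for some $u$ and some nonzero $h\in R(\C^u)$.
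\end{lemma}

\begin{proof}
Write $N=(R\otimes W)/N'$ with $W$ of finite length and degree $n$. We induct on $n$, and then on the length of $W_n$. If $N'\subset R\otimes W_{<n}$, then $R\otimes W_n$ splits off and the induction applies.

Otherwise, take an element of $N'(\C^u)$ whose component $\sum a_i\otimes w_i$ in $R\otimes W_n$ is nonzero. Apply the map $(1,g)\colon\C^u\to\C^u\oplus V$ with $g$ injective, reduce modulo the positive part of $\Sh_{\C^u}R$, and take the part of degree $n$ in $V$. This shows that $\sum a_i\otimes g(w_i)$ is a nonzero relation in the fiber of $\Sh_{\C^u}N$ at the generic point of $R(\C^u)$. By Lemma~\ref{lem:nak}, some $\Sh_{\C^u}(N)[1/h]$ is generated by a functor of degree at most $n$ whose degree $n$ part is shorter than $W_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
(1) Consider the integral $\GL$-algebra $R(V)=A(V\otimes\C^{1|1})_\red$. Let $N(V)$ be the base change of $M(V\otimes\C^{1|1})$ to $R(V)$, with the parity forgotten. Choose $u$ as in Lemma~\ref{lem:even}, and put $U=\bV_u$. Apply Lemma~\ref{lem:nak} to $\Sh_UM$ at the nilradical of $A(U)$, obtaining $W$ and $h$.

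Then $\dim W(\bV_m)$ is the dimension of the fiber of $N(\C^{u+m})$ at the point
\[R(\C^{u+m})\to R(\C^u)\to\operatorname{Frac}R(\C^u).\]
This point lies in the open set on which $N$ is free, so $\dim W(\bV_m)$ is the generic rank of $N(\C^{u+m})$. Since $W(\bV_m)$ spans the generic fiber, a basis of $W(\bV_m)$ is a basis of that fiber. Letting $m$ grow, we see that the generators coming from $W$ are independent in $\Phi(M)$. By Lemma~\ref{lem:simple}, they are independent over $A(\bV)[1/h]\subset K$.

(2) Apply (1) to the module of K\"ahler differentials of $A$, and put $C=A^{U,h}$. Then $\Omega_C=C\otimes W$, and its degree zero part is $\Omega_{C_0}=C_0\otimes W_0$. So $\Omega_{C/C_0}$ is free, and its reduction modulo $C_+$ is $C_+/C_+^2$. By Lemma~\ref{lem:nak}, after inverting a further element we can choose $Q\subset(\Sh_UP)_+$ that gives a basis of $C_+/C_+^2$. Then $\pi\colon C_0\otimes\Sym(Q)\to C$ is surjective, and $\Omega_{C/C_0}$ is free on $dQ$.

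Suppose that $f$ is a nonzero homogeneous element of $\ker\pi$ of least degree. This degree is positive. Since $d\pi(f)=0$, all partial derivatives of $f$ with respect to $Q$ lie in $\ker\pi$, and so they vanish by minimality. Euler's formula gives $f=0$, a contradiction.

Finally, shifts and localizations preserve free modules and polynomial algebras, which gives the last statement.
\end{proof}

\begin{corollary}\label{cor:locfg}
Let $\fp$ be a prime of any finitely generated $\GL$-algebra $A$. There is a finitely generated ideal $J\subset\fp$ with $J_\fp=\fp_\fp$.
\end{corollary}

\begin{proof}
Choose a chart for $A/\fp$ as in Theorem~\ref{thm:shift}(2), lift $h$ to $A(U)$, and put $B=\Sh_U(A)[1/h]$. By semisimplicity, the map $\Sh_UP\to(A/\fp)^{U,h}$ lifts to a map $\sigma\colon\Sh_UP\to B_0\otimes\Sym(Q)$. The kernel of $B\to(A/\fp)^{U,h}$ is generated by $\fp(U)$ and the elements $y-\sigma(y)$ with $y\in\Sh_UP$. It is therefore finitely generated, and so it equals $\Sh_U(J)[1/h]$ for some finitely generated $J\subset\fp$.
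\end{proof}

\section{Generic categories}\label{sec:gen}

In this section we prove Theorem~\ref{thm:A}. Replacing $A$ by $A/\fp$, we assume that $A$ is a $\GL$-domain and drop $\fp$ from the notation. A module $M$ is \emph{torsion} if $M_K=0$. By Lemma~\ref{lem:supp}, this means that each finitely generated submodule is killed by a nonzero ideal. An object of $\Mod^\gen$ has \emph{finite rank} if $\Phi(M)$ is finite-dimensional.

\subsection{Finite length}

\begin{lemma}\label{lem:fiber}
The functor $M\mapsto M_K$ identifies $\Mod^\gen$ with a full subcategory, closed under subquotients, of the category of $K$-modules with a compatible $\fg$-action. The functor $\Phi$ is an exact faithful tensor functor from $\Mod^\gen$ to super vector spaces over $\kappa$.
\end{lemma}

\begin{proof}
A graded $\fg$-stable $K$-submodule of $M_K$ is the localization of its preimage in $M(\bV)$, and this preimage is the evaluation of a submodule of $M$. Applying this to the graph of a morphism proves fullness. By Theorem~\ref{thm:shift}, $M_K$ is free if $M$ is finitely generated, and so it is flat in general. Hence $\Phi$ is exact. It is then faithful, because it does not kill any finitely generated module with $M_K\neq0$.
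\end{proof}

\begin{proposition}\label{prop:length}
Every finitely generated module $M$ has finite length in $\Mod^\gen$.
\end{proposition}

\begin{proof}
Fix a chart with $A^{U,h}=A(U)[1/h]\otimes\Sym(Q)$. Let $k$ be the residue field of $A(U)$ at its nilradical, and put
\[S=k\otimes\Sym(Q),\qquad\overline M=k\otimes_{A(U)}\Sh_UM.\]
The $S$-module $\overline M$ is finitely generated, say in degrees at most $n$. Thus
\[H=\bigoplus_{|\lambda|\leq n}\Hom_S(\overline M,S\otimes\bS_\lambda)\]
is finite-dimensional over $k$, where we allow maps of both parities. For $N\subset M$, let $H(N)\subset H$ be the space of maps that kill $\Sh_UN$. We claim that $H(N')\neq H(N)$ whenever $N\subset N'$ and $N'/N$ is not torsion. The claim bounds the length of $M$ by $\dim H$.

Refine the chart to a chart $(U\oplus U',h')$ on which $M/N$ is free, say on $W$. By Lemma~\ref{lem:fiber}, some $x\in N'(\bV)$ has nonzero image in $\Phi(M/N)$. After applying an even automorphism of $\bV$ that fixes $U$, we may assume that $x$ does not involve $U'$. Write $\Sh_{U'}Q=Q(U')\oplus Q\oplus Q'$, and let $k'\supset k$ be the residue field of $A(U\oplus U')$ at its nilradical. The inclusion $U\subset U\oplus U'$ induces an $S$-linear map
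\[\overline M\to k'\otimes_{A(U\oplus U')}\Sh_{U\oplus U'}(M/N)=S\otimes_k\bigl(k'\otimes\Sym(Q')\otimes W\bigr).\]
This map kills $\Sh_UN$. It does not kill $x$, since some coordinate of $x$ is not nilpotent. Up to parity, the target is a direct sum of modules $S\otimes\bS_\lambda$. So some component $\overline M\to S\otimes\bS_\lambda$ does not kill $x$. This component is nonzero, which forces $|\lambda|\leq n$. It lies in $H(N)$ and not in $H(N')$.
\end{proof}

\subsection{The difference functor}
We have $D(F\otimes G)=(DF\otimes G)\oplus(F\otimes DG)$. So for an $A$-module $M$, the functor $DM$ is an $A$-module, and there is a multiplication map $DA\otimes M\to DM$. Let $\Delta M$ be the cokernel of this map. Then $\Delta$ is right exact and commutes with colimits, and
\[\Delta A=0,\qquad\Delta(M\otimes W)=(\Delta M\otimes W)\oplus(M\otimes DW).\]

\begin{lemma}\label{lem:delta}
The functor $\Delta$ induces an exact endofunctor of $\Mod^\gen$ that is left adjoint to $-\otimes V$. If $M^{U,h}$ is free on $W$, then $(\Delta M)^{U,h}$ is free on $DW$.
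\end{lemma}

\begin{proof}
By Pieri's rule, maps of functors $\varphi\colon M\to N\otimes V$ correspond to maps $\psi\colon DM\to N$. Linearity of $\varphi$ over $A$ is an equality of two maps $A\otimes M\to N\otimes V$. Under the same correspondence, it becomes an equality of two maps from $(DA\otimes M)\oplus(A\otimes DM)$ to $N$. This equality says that $\psi$ kills $DA\cdot M$ and is $A$-linear. So the adjunction holds in $\Mod_A$.

The construction of $\Delta$ commutes with $\Sh_U$ and with inverting $h$. This gives the last statement, and shows that $\Delta$ preserves torsion modules. A short exact sequence of finitely generated modules splits on any chart where its last term is free, so $\Delta$ takes it to a sequence that is exact modulo torsion. Passing to colimits, we see that $\Delta$ preserves injections modulo torsion. Therefore $\Delta$ descends to an exact functor on $\Mod^\gen$, and the adjunction descends with it.
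\end{proof}

Define the \emph{degree} of a nonzero object $M$ of finite length to be the largest $n$ with $\Delta^nM\neq0$. By Lemma~\ref{lem:delta}, this is the degree of $W$ on any chart where $M$ is free on $W$. In particular, the nonzero objects of $\cT$ are exactly those of degree zero. The functor $\Delta^n$ is left adjoint to $-\otimes V^{\otimes n}$ and carries a natural action of $\fS_n$. For $E\in\cT$ and $|\lambda|=n$, we have
\begin{equation}\label{eq:top}
\Delta^n(E\otimes\bS_\lambda)=E\otimes M_\lambda.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}
Part (1) is Proposition~\ref{prop:length}.

(2) Super-Tannakian means that $\cT$ is a rigid abelian tensor category, that the endomorphisms of its unit form a field, and that it has an exact faithful tensor functor to finite-dimensional super vector spaces over an extension field. The unit has rank one and so is simple, and $\Phi$ is such a functor. By Lemma~\ref{lem:fiber}, it remains to show that if $E$ is finitely generated of finite rank, then $E^\vee=\Hom_K(E_K,K)$ embeds equivariantly in the localization of an $A$-module.

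On some chart, $E$ is free on a functor of degree zero. Hence multiplication gives an isomorphism $(D^nA)_K\otimes_KE_K\cong(D^nE)_K$. A multilinear vector $e\in E(\C^n)$ is a $\fg$-invariant element of $(D^nE)_K$, so it defines an equivariant map $f_e\colon E^\vee\to(D^nA)_K$. Let $s\colon\bV\oplus\C^n\to\bV$ be the identity on $\bV$ and the standard inclusion on $\C^n$. Applying $s$ gives $s(f_e(\varphi))=\varphi(s(e))$.

Now let $e$ run over finitely many multilinear generators of $E$. The common kernel of the $f_e$ is $\fg$-stable and annihilates the elements $s(e)$. It therefore annihilates $E_K$, and so it is zero. This gives the required embedding.

(3) Let $E\in\cT$ be simple, let $|\lambda|=n$, and let $N\subset E\otimes\bS_\lambda$ be nonzero. Since $N$ embeds in $E\otimes V^{\otimes n}$, adjunction gives $\Delta^nN\neq0$. Moreover, $\Delta^nN$ is an $\fS_n$-stable subobject of \eqref{eq:top}, which is simple as an object with an $\fS_n$-action. So $\Delta^nN=E\otimes M_\lambda$.

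It follows that any two nonzero subobjects of $E\otimes\bS_\lambda$ intersect. By (1), there is then a simple socle $L(E,\lambda)$. The quotient by the socle is killed by $\Delta^n$. The pair $(E,\lambda)$ is recovered from $\Delta^nL(E,\lambda)=E\otimes M_\lambda$.

Conversely, let $L$ be simple of degree $n$. The identity of $\Delta^nL\in\cT$ is adjoint to a nonzero map $L\to\Delta^nL\otimes V^{\otimes n}$. Filtering $\Delta^nL$ by simple objects and decomposing $V^{\otimes n}$, we find that $L$ embeds in some $E\otimes\bS_\lambda$.

(4) The tensor product is exact by Lemma~\ref{lem:fiber}, so $[E]\otimes s_\lambda\mapsto[E\otimes\bS_\lambda]$ is a ring homomorphism. By the proof of (3), $[E\otimes\bS_\lambda]$ is $[L(E,\lambda)]$ plus classes of simple objects of smaller degree. So this homomorphism is bijective. \qed

\section{Structure of $A$-modules}\label{sec:mod}

Let $A$ be any finitely generated $\GL$-algebra.

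\subsection{The Krull--Gabriel filtration}
We recall the filtration of $\cA=\Mod_A$ from \cite{Gab}. For an ordinal $\alpha$, let $\cA_{<\alpha}$ be the localizing subcategory generated by the $\cA_\beta$ with $\beta<\alpha$. Let $\cA_\alpha$ be the preimage of the localizing subcategory of $\cA/\cA_{<\alpha}$ generated by the simple objects. The \emph{Krull--Gabriel dimension} is the least $\alpha$ with $\cA_\alpha=\cA$. When it is finite and $A$ is noetherian, it agrees with the dimension used in \cite{SS2,Yu}.

The \emph{length of $M$ at $\fp$} is the supremum of the lengths of chains of submodules of $M$ whose localizations at $\fp$ strictly increase. It is additive in short exact sequences.

\begin{lemma}\label{lem:minlength}
If $M$ is finitely generated and $\fp$ is minimal in $\supp M$, then $M$ has finite length at $\fp$.
\end{lemma}

\begin{proof}
Choose $J$ as in Corollary~\ref{cor:locfg}. There are finitely many other minimal primes of $\supp M$, so we can choose a finitely generated ideal $\fb\not\subset\fp$ contained in all of them. Then $J\fb\subset\rad(\ann M)$, so $(J\fb)^rM=0$ for some $r$. Hence $(J^rM)_\fp=0$. The module $J^iM/J^{i+1}M$ has the same localization as the finitely generated $A/\fp$-module $J^iM/\fp J^iM$. Now apply Proposition~\ref{prop:length}.
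\end{proof}

\begin{proposition}\label{prop:filtration}
The category $\cA_\alpha$ consists of the modules supported on primes of rank at most $\alpha$. Its finitely generated objects have finite length in $\cA/\cA_{<\alpha}$.
\end{proposition}

\begin{proof}
Let $\cB_\alpha$ and $\cB_{<\alpha}$ be the localizing subcategories of modules supported on primes of rank at most $\alpha$ and less than $\alpha$. Assume that $\cA_\beta=\cB_\beta$ for all $\beta<\alpha$. The support of a finitely generated module is closed and has finitely many minimal primes. Hence $\cA_{<\alpha}=\cB_{<\alpha}$.

Let $M\in\cB_\alpha$ be finitely generated. The primes of rank $\alpha$ in its support are minimal, and so are finite in number. A subquotient of $M$ lies in $\cB_{<\alpha}$ exactly when it vanishes at each of them. By Lemma~\ref{lem:minlength}, $M$ has finite length in $\cA/\cA_{<\alpha}$. Thus $\cB_\alpha\subset\cA_\alpha$.

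Conversely, represent a simple object of $\cA/\cA_{<\alpha}$ by a finitely generated module $M$. Its support is closed and contains a prime of rank at least $\alpha$, so it contains a prime $\fq$ of rank exactly $\alpha$. By Lemma~\ref{lem:supp}, $M/\fq M$ is nonzero in the quotient category. So it is isomorphic to $M$ there, and it lies in $\cB_\alpha$. Thus $\cA_\alpha\subset\cB_\alpha$.
\end{proof}

\subsection{Injective modules}
Call an $A$-module \emph{critical} if, for some prime $\fp$, it is a finitely generated $A/\fp$-module that has no nonzero torsion submodule and is simple in $\Mod^\gen_\fp$.

\begin{lemma}\label{lem:critical}
Every nonzero $A$-module has a critical submodule.
\end{lemma}

\begin{proof}
Choose a nonzero finitely generated submodule $M$ whose support is minimal, and choose a minimal prime $\fp$ of that support. Every nonzero submodule of $M$ is nonzero at $\fp$. Among the nonzero finitely generated submodules of $M$, let $L$ have the least length at $\fp$; this length is finite by Lemma~\ref{lem:minlength}. Every nonzero submodule of $L$ then has localization $L_\fp$. Since $(\fp L)_\fp\neq L_\fp$ by Lemma~\ref{lem:supp}, we get $\fp L=0$. So $L$ is critical.
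\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first two statements are Proposition~\ref{prop:filtration}. Any two nonzero submodules of a critical module intersect, so its injective envelope is indecomposable. By Lemma~\ref{lem:critical}, every indecomposable injective arises in this way.

Two critical modules have isomorphic envelopes exactly when they have isomorphic nonzero submodules. This happens exactly when they have the same prime $\fp$ and are isomorphic in $\Mod^\gen_\fp$. Finally, each simple object of $\Mod^\gen_\fp$ has a critical representative, namely a finitely generated representative modulo its torsion. Theorem~\ref{thm:A}(3) completes the proof.
\end{proof}

\subsection{A criterion for noetherianity}
We say that $A$ is \emph{noetherian} if every submodule of a finitely generated module is finitely generated. The next result is an analogue of Cohen's criterion \cite{Co}, and its last step follows his argument.

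\begin{theorem}\label{thm:cohen}
Suppose that every prime of every finitely generated $\GL$-algebra is finitely generated. Then every finitely generated $\GL$-algebra is noetherian.
\end{theorem}

\begin{proof}
We first show that a critical $A$-module $L$, with prime $\fp$, is finitely presented. Write $L=(A\otimes W)/N$ with $W$ of finite length. Put $B=A\otimes\Sym(W\otimes V)$, graded by the degree in $W\otimes V$. There is a natural homomorphism from $B(\bV)$ to the symmetric algebra over $\kappa$ on the even part of $\Phi(L\otimes V)$, where $\kappa$ and $\Phi$ refer to $A/\fp$. Let $\fr$ be the largest ideal of $B$ whose evaluation maps to zero. It is homogeneous, and it is prime because the target is a domain.

We claim that $\fr_1=N\otimes V$. Otherwise the image of $\fr_1$ in $L\otimes V$ contains a nonzero finitely generated submodule $N'$. This submodule is not torsion, and $\Phi(N')$ has no even part. By adjunction $\Delta N'\neq0$ in $\Mod^\gen_\fp$, so $N'$ has positive degree. But a super functor of positive degree has even vectors on $\bV$, which is a contradiction. By hypothesis $\fr$ is finitely generated. Hence $N\otimes V$ is a finitely generated $A$-module, and so is $N$.

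Now suppose that a finitely generated free module $F$ has a submodule that is not finitely generated. By Zorn's lemma, there is a maximal such submodule $N$. Then $F/N$ satisfies the ascending chain condition, so by Lemma~\ref{lem:critical} it has a finite filtration with critical quotients. It is therefore finitely presented. This forces $N$ to be finitely generated, a contradiction.
\end{proof}

\section{Krull--Gabriel dimension}\label{sec:dim}

By Theorem~\ref{thm:B}, proving Theorem~\ref{thm:C} amounts to computing ranks of primes. A \emph{$\GL$-variety} will mean the spectrum of a finitely generated $\GL$-algebra that is an integral domain. Subvarieties are closed, irreducible and $\GL$-stable, and their ideals are equivariant primes. We write $\bA^P$ for the spectrum of $\Sym(P)$, so that $\bA^P(V)=P(V)^*$. For a $\GL$-variety $X$, put $\delta_X(m)=\dim X(\C^m)$.

We use two facts about $\GL$-varieties. Closed stable subsets satisfy the descending chain condition \cite{Dr}. Also, Theorem~\ref{thm:shift}(2) holds for their coordinate rings with $U=\C^u$ purely even \cite{BDES}.

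\subsection{Upper bounds}
Let $(\ast_d)$ be the statement that $\KG(A)<\omega^d$ for every finitely generated $A$ with generators in degrees at most $d$.

The statement $(\ast_1)$ holds. Indeed, if $A$ is a quotient of $\C[t_1,\dots,t_a]\otimes\Sym(V^{\oplus b})$, then every $\C$-point of $A(\bV_m)$ can be moved by an even automorphism to one that involves only $\C^b$. By Theorem~\ref{thm:snowden}, a prime is then determined by its zero locus in $\C^{a+b^2}$. So chains of primes have length at most $a+b^2$.

Now fix $d\geq2$, and assume $(\ast_{d-1})$. If the coordinate ring of $X$ is generated in degrees at most $d$, the shift theorem gives $\delta_X(m)=c(X)m^d+O(m^{d-1})$ for some $c(X)\geq0$.

\begin{lemma}\label{lem:relative}
For such an $X$, let $\Sigma(X)$ be the poset of subvarieties $Y\subset X$ with $c(Y)=c(X)$. Then $X$ has rank less than $\omega^{d-1}$ in $\Sigma(X)$.
\end{lemma}

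\begin{proof}
We use noetherian induction on $X$. Choose an even chart $(U,h)$ whose coordinate ring is $C=C'\otimes\Sym(Q_d)$. Here $Q_d$ is homogeneous of degree $d$, and $C'$ is generated in smaller degrees.

The members of $\Sigma(X)$ on which $h$ vanishes form a downward closed subset. They lie in a proper closed stable subset of $X$, which has finitely many components. By induction, their ranks are bounded by an ordinal less than $\omega^{d-1}$.

Let $Y\in\Sigma(X)$ be a member on which $h$ does not vanish. Refine the chart so that the coordinate ring $C_Y$ of $Y$ on it is also polynomial. This ring is generated by $Q_d$ together with elements of smaller degree. Since $c(Y)=c(X)$, the functor $Q_d$ gives a basis of its indecomposables in degree $d$. Thus $C_Y=C_Y'\otimes\Sym(Q_d)$, where $C_Y'$ is the subalgebra generated in degrees less than $d$.

The ideal of $Y$ in $C$ is the kernel of $C\to C_Y$, and this map sends $C'$ into $C_Y'$. So the ideal is generated by a prime of $C'$. Hence these members of $\Sigma(X)$ embed in the spectrum of $C'$, where all ranks are less than $\omega^{d-1}$ by $(\ast_{d-1})$. A sum of finitely many ordinals below $\omega^{d-1}$ is again below $\omega^{d-1}$, and the lemma follows.
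\end{proof}

Let $A=\Sym(P)$, where $P$ has finite length and degree at most $d$. To a prime $\fp$ we attach the $\GL$-variety
\[X_\fp(V)=\Spec\,(A/\fp)(V\otimes\C^{1|1})_\red.\]
By Theorem~\ref{thm:snowden}, the map $\fp\mapsto X_\fp$ reverses strict inclusions.

Choose a chart for $A/\fp$ as in Theorem~\ref{thm:shift}(2). The degree $d$ part $Q_d$ of $Q$ is a subfunctor of $P_d$. Let $\ell(\fp)$ be its length, and let $\ell_\lambda(\fp)$ be the multiplicity of $\bS_\lambda$ in it.

\begin{lemma}\label{lem:ell}
The numbers $\ell_\lambda(\fp)$ do not depend on the chart. If $\fp\subset\fq$, then $\ell(\fq)\leq\ell(\fp)$, and equality implies that $c(X_\fq)=c(X_\fp)$.
\end{lemma}

\begin{proof}
For $|\lambda|=d$, the even part of $\bS_\lambda(\bV_m)$ has dimension $c_\lambda m^d+O(m^{d-1})$, with $c_\lambda>0$. The chart shows that $c(X_\fp)=\sum_\lambda\ell_\lambda(\fp)c_\lambda$.

Let $P_\lambda\subset P_d$ and $Q_\lambda\subset Q_d$ be the isotypic parts. On the chart, the subalgebra generated by $\Sh_UP_\lambda$ contains $Q_\lambda$. It is contained in the subalgebra generated by $Q_\lambda$ and the elements of degree less than $d$. So the image of $X_\fp(\C^m)$ under the even coordinates in $P_\lambda(\bV_m)$ has dimension $\ell_\lambda(\fp)c_\lambda m^d+O(m^{d-1})$. This shows that $\ell_\lambda(\fp)$ is intrinsic and that $\ell_\lambda(\fq)\leq\ell_\lambda(\fp)$. The lemma follows.
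\end{proof}

\begin{proposition}\label{prop:upper}
We have $\rk\fp<\omega^{d-1}\cdot(\ell(\fp)+1)$. Consequently, $(\ast_d)$ holds for all $d\geq1$.
\end{proposition}

\begin{proof}
We induct on $\ell=\ell(\fp)$. The primes $\fq\supset\fp$ with $\ell(\fq)<\ell$ have rank less than $\omega^{d-1}\cdot\ell$. For the remaining primes $\fq\supset\fp$, Lemma~\ref{lem:ell} gives $X_\fq\in\Sigma(X_\fp)$; let $\rho(\fq)$ be its rank in that poset. Induction on $\rho(\fq)$ gives $\rk\fq\leq\omega^{d-1}\cdot\ell+\rho(\fq)$. Now apply Lemma~\ref{lem:relative}. Since every finitely generated algebra is a quotient of a polynomial one, this proves $(\ast_d)$ from $(\ast_{d-1})$.
\end{proof}

\subsection{Lower bounds}
Here we strengthen the claim so that it survives small errors in dimension. For an integer $N\geq0$ and subvarieties $Y\subset Y'$, write $Y\prec_NY'$ if $\delta_{Y'}(m)-\delta_Y(m)>Nm$ for all $m\gg0$. Let $\rk_N$ be the rank function of this well-founded relation. It is monotone under inclusion, and it is at most the rank of the corresponding prime.

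\begin{proposition}\label{prop:lower}
If $P$ is homogeneous of degree $d\geq2$ and has length $\ell$, then $\rk_N(\bA^P)\geq\omega^{d-1}\cdot\ell$ for every $N$.
\end{proposition}

\begin{proof}
Every subvariety of $\bA^P$ contains the origin, and dimensions add in products. So induction on $\rk_N(Y')$ gives $\rk_N(Y\times Y')\geq\rk_N(Y)+\rk_N(Y')$. We may therefore assume that $P$ is irreducible, and we induct on $d$.

If $d=2$, then $\bA^P$ is the space of symmetric or skew-symmetric forms. For even $r$, the locus of forms of rank at most $r$ has dimension $rm+O(1)$. This gives arbitrarily long $\prec_N$-chains, so $\rk_N(\bA^P)\geq\omega$.

Let $d\geq3$ and $k\geq1$. Write $\Sh_{\C^k}P=P\oplus P'\oplus P''$, where $P'=DP\otimes\C^k$ is the part of degree $d-1$. The length of $P'$ is at least $k$. For a subvariety $Y\subset\bA^{P'}$, put
\[L_Y(V)=\{0\}\times Y(V)\times P''(V)^*\subset P(\C^k\oplus V)^*.\]
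Let $\widetilde Y\subset\bA^P$ be the subvariety for which $\widetilde Y(V)$ is the closure of the set of pullbacks
\[(l,\mathrm{id})^*x,\qquad l\in\Hom(V,\C^k),\quad x\in L_Y(V).\]
We claim that
\begin{equation}\label{eq:dim}
\dim L_Y(\C^m)\leq\delta_{\widetilde Y}(k+m)\leq\dim L_Y(\C^m)+k(k+m).
\end{equation}

Put $V=\C^k\oplus\C^m$, with projections $l_0$ and $\pi$ onto the two summands. If $x\in L_Y(\C^m)$, then $x_1=(\mathrm{id}\oplus\pi)^*x$ lies in $L_Y(V)$, and $(l_0,\mathrm{id})^*x_1=x$. This gives the first inequality.

For the second, fix a surjection $l\colon V\to\C^k$ and a splitting $V=\C^k\oplus\ker l$. Let $x\in L_Y(V)$. The component of $x$ in $P(V)^*$ is zero. So $(l,\mathrm{id})^*x$ has zero component in $P(\ker l)^*$, and its component in $P'(\ker l)^*$ is the restriction of that of $x$. Hence it lies in $L_Y(\ker l)$. Since $l$ varies in a space of dimension $k(k+m)$, this proves \eqref{eq:dim}.

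By \eqref{eq:dim}, the relation $Y\prec_{N+k+1}Y'$ implies $\widetilde Y\prec_N\widetilde Y'$. Therefore
\[\rk_N(\bA^P)\geq\rk_{N+k+1}(\bA^{P'})\geq\omega^{d-2}\cdot k.\]
This holds for every $k$, so $\rk_N(\bA^P)\geq\omega^{d-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
The general bound is Proposition~\ref{prop:upper}. For $d=1$, the formula is the theorem of Sam--Snowden that $\Sym(V^{\oplus\ell})$ has Krull--Gabriel dimension $\binom{\ell+1}{2}$ \cite{SS2}. For $d\geq2$, write $A=\Sym(P)=A'\otimes\Sym(P_d)$, and put $\gamma=\omega^{d-1}\cdot\ell_d$. By induction on $d$, it suffices to show that $\KG(A)=\gamma+\KG(A')$.

If $\ell(\fp)<\ell_d$, then $\rk\fp<\gamma$ by Proposition~\ref{prop:upper}. If $\ell(\fp)=\ell_d$, then $Q_d=P_d$, and the chart has the form $C'\otimes\Sym(P_d)$ with $C'$ generated in degrees less than $d$. The map from $A$ to this algebra has kernel $\fp$ by Lemma~\ref{lem:simple}. It sends $A'$ into $C'$ and is the identity on $P_d$. So $\fp$ is generated by the prime $\fp\cap A'$. Induction on rank now gives $\rk\fp\leq\gamma+\rk(\fp\cap A')$.

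Conversely, let $\fp'$ be a prime of $A'$. On $\bV$, the zero locus of $\fp'A$ is the product of the zero locus of $\fp'$ with an affine space. By Theorem~\ref{thm:snowden}, $\fp'\mapsto\rad(\fp'A)$ is then a strictly increasing map between the posets of primes. The unique maximal ideal of $A'$ maps to a prime of rank at least $\gamma$, by Proposition~\ref{prop:lower}. Induction on rank gives $\rk\rad(\fp'A)\geq\gamma+\rk\fp'$. \qed

\section{Parabolic-equivariant algebras}\label{sec:par}

Let $\bP$ be the parabolic group of \cite{Yu}, realized as the stabilizer of the flag $\{\C^\infty\otimes\C^i\}_{i=0}^n$ in $\C^\infty\otimes\C^n$. Its Lie algebra is $\mathfrak{gl}_\infty\otimes\fb_n$, where $\fb_n$ consists of the upper triangular matrices. It contains $\GL$ diagonally.

A polynomial $\bP$-representation of finite length has finite length over the Levi subgroup \cite[\S2.2]{Yu}, and hence over $\GL$. So finitely generated $\bP$-algebras, ideals and modules are finitely generated over $\GL$. Fix a finitely generated $\bP$-algebra $A$.

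\begin{lemma}\label{lem:pprime}
The minimal $\GL$-primes over a $\bP$-ideal $I$ are $\bP$-stable. The $\bP$-primes of $A$ are exactly its $\bP$-stable $\GL$-primes.
\end{lemma}

\begin{proof}
Let $b\in\fb_n$. Letting $e_{ij}\otimes b$ act on vectors of weight one in a new index $j$ defines an $A$-linear map of functors $\theta_b\colon DA\otimes V\to A$. Let $\partial\colon A\to DA\otimes V$ be the derivation adjoint to the identity of $DA$. Then $\xi\otimes b$ acts on $A(\C^\infty)$ as $\theta_b(1\otimes\xi)\partial$. So a $\GL$-ideal $J$ is $\bP$-stable if and only if $\theta_b(DJ\otimes V)\subset J$ for all $b$. For even $\xi\in\fg$, the same formula defines an even derivation $\xi_b$ of $A(\bV)$ that preserves $I(\bV)$.

Let $\fp$ be minimal over $I$. By Theorem~\ref{thm:snowden}, $\tilde\fp$ is an ordinary minimal prime over $I(\bV)$. In characteristic zero, an even derivation preserving an ideal preserves its minimal primes. Hence $\xi_b(\tilde\fp)\subset\tilde\fp$.

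Take homogeneous $y\in D\fp(\bV_m)$ and $v\in\bV_m$. Choose a basis vector $e\notin\bV_m$ of the same parity as $v$, and regard $y$ as an element of $\fp(\bV)$ that is linear in $e$. The even operator $\xi=ve^*$ satisfies $\xi_b(y)=\pm\theta_b(y\otimes v)$. Thus the evaluation of the subfunctor $\theta_b(D\fp\otimes V)$ lies in $\tilde\fp$. So this subfunctor lies in $\fp$, and $\fp$ is $\bP$-stable.

A $\bP$-stable $\GL$-prime is clearly a $\bP$-prime. Conversely, suppose that a $\bP$-prime $I$ differs from each of the finitely many minimal $\GL$-primes over it. Inside each of these, choose a finitely generated $\bP$-ideal not contained in $I$. The product of these ideals lies in $\rad I$, so it has a power in $I$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:parabolic}
Step $\alpha$ of the Krull--Gabriel filtration of the category of $\bP$-equivariant $A$-modules consists of the modules whose support contains only $\bP$-primes of rank at most $\alpha$, where ranks are taken in the poset of $\bP$-primes. Finitely generated modules in this step have finite length modulo the earlier steps. In particular, the Krull--Gabriel dimension is the largest rank of a $\bP$-prime, and it is less than $\omega^d$ if $A$ is generated in degrees at most $d$, with $d\geq1$.
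\end{theorem}

\begin{proof}
Here the support of a module means the set of $\bP$-primes at which it is nonzero. The annihilator of a finitely generated $\bP$-equivariant module $M$ is a $\bP$-ideal. By Lemma~\ref{lem:pprime}, the minimal primes of its support are therefore the minimal primes of its support as a $\GL$-equivariant module. Lemma~\ref{lem:minlength} bounds the lengths of chains of $\bP$-submodules at these primes, since they are chains of $\GL$-submodules. If $\fq$ is a $\bP$-prime, then $\fq M$ is a $\bP$-submodule. The proof of Proposition~\ref{prop:filtration} now applies with $\bP$-primes in place of primes. The last bound follows from Theorem~\ref{thm:C}, because the $\bP$-primes form a subposet of the $\GL$-primes.
\end{proof}

For $A=\Sym(\C^\infty\otimes\C^n)$, the $\bP$-primes form a chain of length $n$ \cite{Yu}. So Theorem~\ref{thm:parabolic} recovers the finite length of the generic categories and the Krull--Gabriel dimension $n$ found there.

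\end{document}
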